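\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bM}{\mathbf M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{\textbf{On time-ordered products of boson fields with several light cones in locally covariant algebraic QFT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
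\maketitle

\begin{abstract}
We construct locally covariant Wick polynomials and time-ordered products, to all orders, for boson fields on globally hyperbolic spacetimes whose field equation is a symmetrizable hyperbolic system. The characteristic variety may have any number of sheets, which may touch, cross and change multiplicity from point to point, so there is no Hadamard series to start from. The only further hypothesis is a spectral condition: at each point, some observer sees no characteristic covector of zero frequency. The prescription is canonical, unitary and causal, scales almost homogeneously, and depends smoothly on the background. It covers fields with different propagation speeds, birefringent media, and the vector Klein-Gordon and massive Proca fields.

The spectral condition cannot be dropped. For homogeneous equations with constant coefficients in dimension at least three, its failure forces some Wick power to have infinite variance in every translation invariant quasi-free state.

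The main tools are a microlocal Holmgren theorem, a normalization of the two-point function by residues, and Speer's analytic renormalization.
\end{abstract}

\section{Introduction}

Khavkine, Melati and Moretti~\cite{KMM} studied the finite renormalizations of the Wick powers of a general boson field, without assuming any particular field equation. They left open whether such Wick powers exist, and named time-ordered products as a much harder further problem. We treat both existence questions for general hyperbolic field equations.

\subsection{Wick polynomials and light cones}

An interacting field theory is built perturbatively from the time-ordered products of Wick polynomials of a free field. Brunetti and Fredenhagen~\cite{BF} carried the Epstein-Glaser construction~\cite{EG} of these products over to curved spacetimes. Hollands and Wald~\cite{HW1,HW2} made it locally covariant in the sense of~\cite{BFV}, and Yang-Mills and Dirac fields followed~\cite{Hol,Zahn}. Khavkine and Moretti~\cite{KM} showed that, for the classification of Wick powers, analytic dependence on the metric can be replaced by smooth dependence. This is the framework adopted in~\cite{KMM}.

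All these constructions rest on the Hadamard series $U/\sigma+V\log\sigma$, or its analogue in other dimensions, with $\sigma$ the squared geodesic distance. They therefore need the free field to propagate along the light cone of a metric. For systems this is exceptional. Several cones appear when a quasilinear system is linearized~\cite{Chr,Kha}, when light travels in a crystal~\cite{FPS}, and when a tensor background enters the kinetic term~\cite{KL}. Where the cones cross there is no bicharacteristic flow, and the propagator need not be a sum of Fourier integral operators.

Parts of the theory are known beyond one cone. Fewster~\cite{Few} developed Hadamard states for Green hyperbolic operators whose commutator function is assumed to split into two frequency parts. Borcherds~\cite{Bor} renormalized propagators with wavefront set in a general convex cone, assuming that they are built from smooth functions and from powers and logarithms of polynomials, and without local covariance. Drummond~\cite{Dru} studied scalar models with several constant metrics and found that their perturbation theory requires a common timelike vector. Our spectral condition generalizes his. To our knowledge, even a locally covariant Wick square has not been constructed for a general system with crossing cones.

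Three things are missing in this generality. The first is control of the short-distance singularity. The second is a local covariant choice of the term to be subtracted. The third is a covariant way of extending distributions to the diagonal. In~\cite{HW2} the last point is settled by the vanishing of the cohomology of the Lorentz group in finite-dimensional representations. Here the amplitudes are non-polynomial functions of the principal symbol, on which that group acts with non-compact stabilizers, and the argument is no longer available.

\subsection{Structure of the work and main results}

Our first main result, Theorem~\ref{main}, states that every symmetrizable hyperbolic boson field obeying the spectral condition has canonical locally covariant Wick polynomials and time-ordered products, in every dimension $n\ge2$. Corollary~\ref{corsmooth} verifies the smoothness axiom of~\cite{KM,KMM} for them. The second main result, Theorem~\ref{necessity}, shows that the spectral condition is necessary already for frozen coefficients.

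Section~\ref{setup} introduces the backgrounds and the relevant classes of distributions.

Section~\ref{algebras} proves that the commutator function splits into two frequency parts, jointly in all parameters and uniformly down to the scaling limit. This uses a propagation theorem due to Ivrii~\cite{Ivr}; for normally hyperbolic operators, finer parameter-dependent results are in~\cite{Str}. A short-distance expansion then follows from homogeneity modulo smooth kernels, an idea borrowed from the groupoid description of pseudodifferential operators~\cite{vEY}.

Section~\ref{amplitudes} constructs analytically regularized graph amplitudes by causal induction. One exponent per line and the symmetrized finite part are Speer's devices~\cite{Speer}. Related regularizations in position space appear in~\cite{DFKR,GHP,Dang}, and in the last two the regulator is, as here, a complex power of $\sigma$.

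Section~\ref{wick} normalizes the two-point function by a residue condition, which replaces the Hadamard series, and proves the first main result. Section~\ref{examples} contains examples and the second main result. Two appendices prove auxiliary lemmas.

\section{Geometric setup}\label{setup}

\paragraph{Notations.}
Spacetimes are connected, of dimension $n\ge 2$ and signature $(-+\cdots+)$. A nonzero covector is future causal (timelike) if it is non-negative (positive) on all future causal vectors. We use $\hat u(k)=\int e^{ik\cdot x}u(x)\,dx$, so that positive frequencies are future directed. For a real vector bundle $E$, we write $E'$ for its dual tensored with densities. The transpose $K^T$ of a kernel is obtained by exchanging its arguments and tensor indices. The rules for wavefront sets of products, pullbacks and pushforwards~\cite[Sec.~8.2]{Hor} are used freely.

\subsection{Background geometries}

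\begin{defn}\label{bkg}
A \textbf{background} $\bM=(M,g,E,\nabla,P,C)$ consists of a time-oriented globally hyperbolic spacetime $(M,g)$, a real vector bundle $E$ with a connection $\nabla$, a real formally self-adjoint differential operator $P\colon\Gamma(E)\to\Gamma(E')$, and a closed set $C\subset T^*M$ whose fibres are convex cones containing the future causal covectors. We require two conditions.
\begin{itemize}
\item[\textbf{(H)}] \textbf{Symmetrizability.} There are a bundle $V$ and differential operators $D\colon\Gamma(E)\to\Gamma(V)$, $D_0$, $D_1$ and $L\colon\Gamma(V)\to\Gamma(V')$ with
\[ LD=D_1P,\qquad D_0D=1, \]
where $L$ is symmetric hyperbolic. That is, $L$ has first order and its symbol $\ell(k)$ is symmetric, and positive definite for future timelike $k$.
\item[\textbf{(S)}] \textbf{Spectral condition.} There is a vector field $X$ with $k(X)>0$ for all $k\in C\setminus0$, and a differential operator $R$ such that the principal symbol of $Q=RP$ is invertible outside $C\cup-C$.
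\end{itemize}
A \textbf{morphism} is a fibrewise bijective bundle map that covers an isometric embedding with causally convex image and preserves the time orientation, $\nabla$, $P$ and $C$.
\end{defn}

\begin{rem}
\textbf{(1)} The vector $X$ is automatically timelike. Usually $R=1$, and then (S) says that no characteristic covector has zero frequency for $X$. The metric $g$ only bounds the speed of propagation.

\textbf{(2)} The auxiliary data in (H) and (S) serve for estimates only and need not be natural.

\textbf{(3)} In the setting of~\cite{KMM}, one takes for $E$ a tensor bundle with its Levi-Civita connection, and for $P$ and $C$ objects built naturally from the background fields.
\end{rem}

A \textbf{family} of backgrounds is parametrized by $\lambda$ in an open set $\Lambda$ of Euclidean space. We require that $g,\nabla,P$ and the auxiliary data are smooth in $\lambda$, that $C$ is closed in $\Lambda\times T^*M$, and that the background is independent of $\lambda$ outside a compact set $\mathcal K\subset M$. A single background is the case $\Lambda=\{0\}$.

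All statements are local in $\lambda$. By the stability of global hyperbolicity~\cite{BNM}, we may thus assume that the cones of all $g_\lambda$ lie inside those of one globally hyperbolic metric. Then there is a common Cauchy temporal function $t$, strong causality holds uniformly, and the causal relation is closed in $\Lambda\times M^2$.

\subsection{Wavefront sets and expansions}

Covectors on $\Lambda\times M^p$ are written $(\kappa;k_1,\dots,k_p)$, or $(\kappa;k,k')$ if $p=2$. The \emph{thin diagonal} is the set $x_1=\dots=x_p$.

\begin{defn}
A kernel on $\Lambda\times M^2$ has \textbf{positive frequency} if its wavefront set lies in
\[ \cP=\{k\in C\setminus0,\ k'\in-C\setminus0\}. \]
A distribution on $\Lambda\times M^p$ is \textbf{microcausal} if its wavefront set contains no covector with all $k_i\in C$ and none with all $k_i\in-C$.
\end{defn}

Since $0\in C$, covectors $(\kappa;0,\dots,0)$ are excluded in both cases. Such distributions therefore depend smoothly on the parameters, and both classes are stable under smooth changes of the parameters and under integration over compact parameter manifolds. As $\cP\cap-\cP=\emptyset$, \emph{a symmetric positive frequency kernel is smooth}.

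\begin{lem}\label{product}
Let $A_1,\dots,A_r$ be an ordered partition of $\{1,\dots,p\}$ and let $u_i$ be microcausal on $\Lambda\times M^{A_i}$. Let $K_e(x_a,x_b)$ be finitely many positive frequency kernels, with $a$ always in a block preceding that of $b$. Then $\prod u_i\prod K_e$ is defined by H\"ormander's criterion, in any order of the factors, and is microcausal.
\end{lem}
\begin{proof}
For each factor choose a covector which is zero or in its wavefront set, and suppose that all spacetime components of the sum lie in $C$. At the points of $A_r$ the kernels contribute only elements of $-C$. So the covector of $u_r$ has all components in $C$, and hence vanishes. Since $C\cap-C=0$, the kernels ending in $A_r$ have zero covectors too. Removing $A_r$ and repeating, we find that all chosen covectors vanish. For $-C$, start from $A_1$. Both claims follow.
\end{proof}

In a chart and a trivialization, put $u_\e(\lambda,x;z)=u(\lambda;x+\e z_1,\dots,x+\e z_p)$, and regard $(\lambda,x,\e)$ as parameters.

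\begin{defn}
We say that $u$ has an \textbf{expansion of degree $\alpha$ and order $J$} if, near every point with $\e=0$,
\[ u_\e=\e^\alpha\sum_{j=0}^J(\log\e)^j\,u_j\qquad(\e>0). \]
Here the $u_j$ are defined in a full neighbourhood of the point and, over $\e=0$, are microcausal for the constant cone $C_{\lambda,x}$. The expansion has positive frequency if the $u_j$ have positive frequency over $\e=0$.
\end{defn}

A change of chart induces a smooth change of the variables $(x,\e,z)$, so this notion is intrinsic. Wavefront sets are closed, so Lemma~\ref{product} applies to the coefficients near $\e=0$. Hence the products in that lemma have expansions whenever the $u_i$ have expansions and the $K_e$ have positive frequency expansions. Degrees and orders add.

\section{Algebras of quantum observables}\label{algebras}

\subsection{The commutator function}

The operator $L$ and its transpose have retarded and advanced Green operators, which extend to past and future compact supports~\cite[Secs.~3, 5]{Bar}. By the energy estimates they depend smoothly on parameters. The operators $G^\pm=D_0G_L^\pm D_1$ are left inverses of $P$ with causal support, and their transposes are right inverses of $P=P^T$. Hence they are the Green operators of $P$, and $G^-=(G^+)^T$. Put $\Delta=G^--G^+$.

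\begin{thm}\label{split}
For every family of backgrounds the following hold.
\begin{itemize}
\item[\textbf{(a)}] $\WF(\Delta)\subset\cP\cup-\cP$.
\item[\textbf{(b)}] There is an integer $d\ge0$ with the following property. For $z,z'$ in any bounded set, $\e^d\Delta_\e$ extends from $\e>0$ across $\e=0$ to a real antisymmetric kernel $\tilde\Delta$. It satisfies (a) for the cones $C_{\lambda,x+\e z}$, and it is annihilated by
\[ Z=\e\partial_\e-z\cdot\partial_z-z'\cdot\partial_{z'}-d . \]
\end{itemize}
\end{thm}

\begin{proof}
Let $\cN=\{x=y,\ k+k'=0,\ \kappa=0\}$ be the conormal bundle of the diagonal, and put $U=D_xG^+(x,y)$. It has three properties.
\begin{itemize}
\item[($\alpha$)] $\WF(L_xU)\subset\cN$, because $L_xU$ is the kernel of $D_1$.
\item[($\beta$)] On $\WF(U)\setminus\cN$, both $k$ and $k'$ lie in $C\cup-C$. Indeed, $Q_xG^+$ and $Q_yG^+$ are kernels of differential operators.
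\item[($\gamma$)] After multiplying $U$ by a cutoff in $(\lambda,y)$, which preserves ($\alpha$) and ($\beta$), the set $\supp U\cap\{t(x)\le T\}$ is compact for each $T$.
\end{itemize}
We show that they imply $\WF(U)\subset\cN\cup\cP\cup-\cP$. We may assume that $V$ is trivial, by adding a complementary bundle that carries the operator $X^a\nabla_a$. Note that $\{\ell,t\}=\ell(dt)>0$.

\paragraph{1. Neither component vanishes.}
Using a Riemannian metric, put
\[ \Phi=\frac{|k|^2|k'|^2}{(|k|^2+|k'|^2+|\kappa|^2)^2}. \]
The symbol $\ell$ is linear in $k$ and independent of $y,k',\kappa$. So its Poisson brackets with $|k|^2$, $|k'|^2$ and $|\kappa|^2$ are $O(|k|^2)$, $0$ and $O(|k||\kappa|)$. Hence $\|\{\ell,\Phi\}\|\le c\,\Phi$ over compact sets.

Suppose that $\Phi$ vanishes at some $\zeta\in\WF(U)$, and fix $T>t(\zeta)$. For $\delta>0$ put
\[ \phi_\delta=\frac{(\Phi+\delta)\,e^{\gamma t}}{T-t}\qquad(t<T). \]
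For large $\gamma$, independent of $\delta$, we have $\{\ell,\phi_\delta\}>0$ over $\supp U$. By ($\gamma$), $\phi_\delta$ attains a minimum on $\WF(U)\cap\{t<T\}$. By Lemma~\ref{holmgren} and ($\alpha$), the minimum is attained on $\cN$, where $\Phi=1/4$. It is therefore bounded below by a positive constant independent of $\delta$. This contradicts $\phi_\delta(\zeta)=O(\delta)$.

\paragraph{2. The signs are opposite.}
The set $B=\WF(U)\cap\{k,k'\in C\}$ is closed and disjoint from $\cN$. By ($\beta$) and step~1, it equals $\WF(U)\cap\{k(X)>0,\ k'(X)>0\}$, so it is also open in $\WF(U)$. If it were not empty, a minimum of $t$ on $B$ would contradict Lemma~\ref{holmgren}. The same holds with $-C$ in place of $C$.

This proves the claim for $U$, hence for $G^+=D_0U$ and for its transpose. Since $Q_x\Delta=0$, the points of $\WF(\Delta)\cap\cN$ have $k\in C\cup-C$. This gives (a).

\paragraph{3. Rescaling.}
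To a differential operator $B=\sum B_\alpha\partial^\alpha$ of order $b$ associate
\[ B^\e=\sum\e^{b-|\alpha|}B_\alpha(\lambda,x+\e z)\,\partial_z^\alpha , \]
which is smooth in $\e\in\R$. Its principal symbol is that of $B$ at $x+\e z$. In particular $L^\e$ is symmetric hyperbolic, and for small $|\e|$ it has a linear time function.

After changing its coefficients outside a large ball, $L^\e$ has a retarded Green kernel that is smooth in $(\lambda,x,\e)$. By finite propagation speed and strong causality, on a given bounded set and for small $\e\neq0$ this kernel equals $\e^{-1}|\e|^n(G_L^{\operatorname{sgn}\e})_\e$. Hence, for a large integer $r$,
\[ \tilde G=\e^r|\e|^n(G^{\operatorname{sgn}\e})_\e \]
extends smoothly across $\e=0$. For large $r$, the expressions $L^\e_zD^\e_z\tilde G$, $Q^\e_z\tilde G$ and $Q^\e_{z'}\tilde G$ are kernels of smooth families of differential operators. This holds for $\e\ne0$ by rescaling, and at $\e=0$ by continuity.

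So steps 1 and 2 apply to $D^\e\tilde G$, with the ball large enough to contain the compact sets used there. Their conclusion passes to $D_0^\e D^\e\tilde G$, which is $\tilde G$ with a larger $r$. For that $r$, take $\tilde\Delta=\tilde G^T-\tilde G$ and $d=r+n$. On each side of $\e=0$ this kernel is $\pm\e^d\Delta_\e$. Thus $Z\tilde\Delta=0$ and $Q^\e_z\tilde\Delta=0$ there, and everywhere by continuity. We conclude as in step~2.
\end{proof}

\subsection{Hadamard kernels}

A \textbf{Hadamard kernel} is a positive frequency kernel $W$, with values in the complexification of $E\boxtimes E$, such that $W-W^T=i\Delta$ and $\overline W=W^T$. Positivity is not required.

\begin{prop}\label{hadamard}
Every family has a Hadamard kernel, which is unique up to a smooth real symmetric kernel. Each Hadamard kernel has a positive frequency expansion of degree $-d$ and order $1$.
\end{prop}
\begin{proof}
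By Theorem~\ref{split} and a microlocal partition of unity, $i\Delta=W_++W_-$ with $\WF(W_\pm)\subset\pm\cP$. The involutions $u\mapsto-u^T$ and $u\mapsto-\bar u$ fix $i\Delta$ and exchange $\cP$ with $-\cP$. So $W_+-i\Delta/2$ is real and symmetric modulo smooth kernels. Adding $i\Delta/2$ to its real symmetric part gives a Hadamard kernel. The difference of two of them is symmetric with positive frequency, hence smooth.

In the same way, find a positive frequency kernel $\tilde W$ with $\tilde W-\tilde W^T=i\tilde\Delta$, for $|\e|\le\e_0$ and $\mathbf z=(z,z')$ in a ball. The kernel $F=\e^dW_\e-\tilde W$ is smooth for $\e>0$. The kernel $h=-Z\tilde W$ is smooth across $\e=0$, since it is symmetric with positive frequency. We have $ZF=h$. Integrating along the orbits of $Z$ gives
\[ F(\e,\mathbf z)=\Big(\frac\e{\e_0}\Big)^dF\Big(\e_0,\frac{\e\mathbf z}{\e_0}\Big)-\int_\e^{\e_0}\Big(\frac\e a\Big)^dh\Big(a,\frac{\e\mathbf z}a\Big)\frac{da}a . \]
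By Lemma~\ref{integral}, $F=F_0+F_1\log\e$ with $F_0,F_1$ smooth up to $\e=0$. Extend them smoothly to $\e<0$. Then $W_\e=\e^{-d}(\tilde W+F_0+F_1\log\e)$ is the required expansion.
\end{proof}

\subsection{The net of observables}

We use the usual off-shell algebra~\cite{HW1,Hol}. Let $\cW(\bM)$ consist of the polynomials $F(\varphi)=\sum_m\langle f_m,\varphi^{\otimes m}\rangle$ on $\Gamma(E)$ whose kernels $f_m$ are microcausal and compactly supported. The involution is complex conjugation, and the product is
\[ F\star_WG=\sum_r\frac1{r!}\langle F^{(r)},W^{\otimes r}G^{(r)}\rangle . \]
Lemma~\ref{product} shows that the product is defined and associative. It stays in $\cW(\bM)$, because integrating out variables preserves microcausality.

For a smooth real symmetric kernel $f$, the map $\alpha_f=\exp\frac12\langle f,\delta^2/\delta\varphi^2\rangle$ is a $*$-isomorphism from $\star_W$ to $\star_{W+f}$. We identify the algebras for all $W$ through these maps, and refer to a choice of $W$ as a \emph{presentation}. Along a morphism, $\Delta$ pulls back to $\Delta$, and Hadamard kernels pull back to Hadamard kernels. Pushing functionals forward therefore makes $\cW$ a functor.

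A \textbf{local functional} is the integral $\int\ff(j^r\varphi)$ of a compactly supported polynomial density $\ff$ on a jet bundle. Its support will mean that of a density representing it.

\section{Regularized amplitudes}\label{amplitudes}

From now on the parameters include complex exponents $s$, which range over a neighbourhood of a fixed compact set. Expansions are understood to be uniform and holomorphic in $s$.

\begin{defn}
A \textbf{line} is a positive frequency kernel $K(s)$ with values in $B\boxtimes B$, for some bundle $B$, with the following properties. It is entire in $s\in\mathbb C$. It equals $K(s)^T$ at causally disjoint points. It has a positive frequency expansion of degree $2s-d_K$ and order $1$ for some $d_K\in\Z$. The line is \textbf{flat} if $d_K$ can be any integer.
\end{defn}

Let $\Gamma$ be a graph with vertices $1,\dots,p$, with multiple edges allowed but no loops, and let $|\Gamma|$ be its number of edges. Each edge $e$ carries a line $K_e(s_e)$ with its own exponent. For a set $A$ of vertices, let $\Gamma_A$ be the induced subgraph and $s(A)$ the sum of its exponents. Write $|s|=\sum_es_e$ and $d_\Gamma=\sum_ed_{K_e}$.

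We call a distribution \emph{meromorphic} if it becomes holomorphic after multiplication by a product $q$ of functions $2s(A)-m$, with $m\in\Z$ and $|\Gamma_A|>0$. Statements about its wavefront set or its expansion refer to its product with $q$.

For $A$ and $A^c$ nonempty, let $\mathcal U_A$ be the open set where $x_a\notin J^-(x_b)$ for all $a\in A$, $b\in A^c$. These sets cover the complement of the thin diagonal: take for $A$ the labels of a causally maximal point.

\begin{lem}\label{unique}
Let $p\ge2$ and let $u$ be supported on the thin diagonal. Then $u=0$ in each of the following cases.
\begin{itemize}
\item[\textbf{(a)}] $|\Gamma|>0$, and $u$ is meromorphic with an expansion of degree $2|s|-d$ for some $d\in\Z$.
\item[\textbf{(b)}] $u$ has expansions whose degrees have arbitrarily large real part.
\end{itemize}
\end{lem}
\begin{proof}
Fix the parameters, with $2|s|\notin\Z$ in case (a). Put $N=n(p-1)$ and $w=(x_i-x_1)_{i>1}\in\R^N$. Locally $u$ is a finite sum $\sum c_\gamma(x_1)\partial^\gamma\delta(w)$. Test $u_\e$ against $a(x)b(z_1)b'(z_2-z_1,\dots,z_p-z_1)$, where $\int b=1$ and $b'(w)=w^\gamma$ near $0$. The result is $\e^{-N-|\gamma|}$ times a smooth function of $\e$, whose value at $0$ is $\pm\gamma!\langle c_\gamma,a\rangle$. In both cases the hypothesis excludes the exponent $-N-|\gamma|$ from the asymptotic series. So $c_\gamma=0$.
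\end{proof}

\begin{prop}\label{graphs}
There is a unique assignment $\Gamma\mapsto t_\Gamma$, with $t_\Gamma=1$ if $|\Gamma|=0$, such that:
\begin{itemize}
\item[\textbf{(i)}] $t_\Gamma$ is meromorphic and microcausal on $\Lambda\times M^p$, and over the thin diagonal its wavefront set lies in $\{\kappa=0,\ \sum k_i=0\}$;
\item[\textbf{(ii)}] on $\mathcal U_A$, with the product taken over the edges joining some $a\in A$ to some $b\in A^c$,
\begin{equation}\label{factor}
t_\Gamma=t_{\Gamma_A}\,t_{\Gamma_{A^c}}\prod_eK_e(s_e;x_a,x_b);
\end{equation}
\item[\textbf{(iii)}] $t_\Gamma$ has an expansion of degree $2|s|-d_\Gamma$ and order $|\Gamma|$.
\end{itemize}
The denominator $q$ needs only those $A$ for which $\Gamma_A$ has no flat line, and each factor only to the power $|\Gamma|+1$.
\end{prop}

\begin{proof}
We use induction on $p$, and may assume $|\Gamma|>0$. Uniqueness follows from (ii) and Lemma~\ref{unique}.

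\paragraph{1. Off the diagonal.}
The right side of~\eqref{factor} is microcausal by Lemma~\ref{product}. On $\mathcal U_A\cap\mathcal U_{A'}$, factorize the two expressions once more, into the blocks $A\cap A'$, $A\setminus A'$, $A'\setminus A$ and $(A\cup A')^c$. They differ only in the order of the two middle blocks. These blocks are causally disjoint, so the expressions agree. They define a distribution $t^0$ off the thin diagonal.

Suppose that the $z_i$ are not all equal. Let $A$ label a point that is maximal for the causal order of the constant metric $g_{\lambda,x}$. By strong causality, the nearby rescaled configurations with small $\e>0$ lie in $\mathcal U_A$. So $t^0$ has an expansion as in (iii) near $(\lambda,x,0,z)$.

\paragraph{2. Extension.}
Work in a chart near a point $(x_0,\dots,x_0)$. Choose test functions $\chi_1$ on $\R^n$ and $\chi_2$ on $\R^N\setminus0$ with $\int\chi_1=1$ and $\int_0^\infty\chi_2(w/\rho)\,d\rho/\rho=1$ for $w\neq0$. Put $\chi(z)=\chi_1(z_1)\chi_2(z_2-z_1,\dots,z_p-z_1)$. For $f$ supported off the diagonal,
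\[ \langle t^0,f\rangle=\int_0^\infty\rho^{N-1}d\rho\int dx\int dz\,\chi(z)\,t^0(x+\rho z)f(x+\rho z). \]
If $f$ is supported near the given point, only $(x,\rho)$ near $(x_0,0)$ contribute. Let $u_j$ be the coefficients of the expansion of $t^0$, patched over $\supp\chi$ by a partition of unity. With $\theta$ a cutoff equal to $1$ near $(x_0,0)$, define
\begin{equation}\label{extension}
t_\Gamma=\beta_*\Big(\theta(x,\rho)\sum_j\rho_+^\alpha(\log\rho)^j\,\chi(z)\,u_j(\lambda,x,\rho;z)\Big),
\end{equation}
where $\alpha=2|s|-d_\Gamma+N-1$ and $\beta(x,\rho,z)=(x+\rho z_i)_i$.

The distribution $\rho_+^\alpha(\log\rho)^j$ is meromorphic in $\alpha$, with poles of order $j+1$ at the negative integers~\cite[Ch.~I]{GS}. Its wavefront set is conormal to $\rho=0$. No covector in $\WF(u_j)$ has vanishing $z$-components. So the product in~\eqref{extension} is defined, and $t_\Gamma$ is a meromorphic extension of $t^0$. If $\Gamma$ has a flat line, we can take $\operatorname{Re}\alpha>0$, and no new pole appears.

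Consider a covector $(\kappa;k_i)\in\WF(t_\Gamma)$ over the diagonal. At some point with $\rho=0$, its pullback by $\beta$ is zero or in the wavefront set of the integrand. The $z$-components of this pullback are $\rho k_i=0$. So $u_j$ contributes nothing, and the pullback is a multiple of $d\rho$. Its $\lambda$- and $x$-components are $\kappa$ and $\sum k_i$, which therefore vanish. Such covectors are allowed by microcausality, and (i) follows.

\paragraph{3. Expansion at the diagonal.}
Substitute $x\to x+\e\xi$ and $\rho\to\e\rho$ in~\eqref{extension}. For generic $s$, small $\e>0$ and bounded arguments, this gives
\[ (t_\Gamma)_\e=\e^{2|s|-d_\Gamma}\,\beta_*\Big(\sum_j\rho_+^\alpha(\log\rho+\log\e)^j\,\chi(z)\,u_j(\lambda,x+\e\xi,\e\rho;z)\Big), \]
where now $\beta(\xi,\rho,z)=(\xi+\rho z_i)_i$. The coefficients of the powers of $\log\e$ are defined across $\e=0$. The argument of step~2 shows that they are microcausal over the diagonal, and hence near it. This proves (iii).

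By Lemma~\ref{unique}, the local extensions do not depend on any choice, including that of $d_\Gamma$. They glue to the required distribution.
\end{proof}

\begin{lem}\label{identities}
The amplitudes have the following properties.
\begin{itemize}
\item[\textbf{(a)}] They are linear in each line over entire functions of its exponent. They commute with relabelling, with bundle maps, with pullback by morphisms and with restriction to a value of $\lambda$. They obey the Leibniz rule: a derivative at a vertex is the sum, over the adjacent ends of edges, of the corresponding components of the amplitude with lines $(j^1\boxtimes j^1)K_e$.
\item[\textbf{(b)}] If $K_e$ is flat and $K_e(0)=f$ is smooth, then $t_\Gamma|_{s_e=0}=f\,t_{\Gamma\setminus e}$.
\item[\textbf{(c)}] Suppose $\overline{K_e(\bar s)}=K_e(s)^T$ for all $e$, and put $\bar t(s)=\overline{t(\bar s)}$. Then, summing over all sets of vertices,
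\begin{equation}\label{cutting}
\sum_A(-1)^{|A|}\,\bar t_{\Gamma_A}\,t_{\Gamma_{A^c}}\prod_{e\colon a\in A,\ b\in A^c}K_e(s_e;x_a,x_b)=0 .
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $p$. The identities in (a) and (c) are trivial for graphs without edges. Each identity in (a) holds off the thin diagonal by~\eqref{factor}, and then everywhere by Lemma~\ref{unique}(a).

In (b), the denominator does not contain $s_e$, so the left side makes sense. The two sides agree off the diagonal by~\eqref{factor}. Both have expansions of arbitrarily high degree, since $f$ does. Lemma~\ref{unique}(b) applies.

In (c), $\bar t$ satisfies~\eqref{factor} with the lines reversed. On $\mathcal U_{A'}$, the term labelled by $A$ thus factorizes into the ordered blocks
\[ A\setminus A',\qquad A\cap A',\qquad A'\setminus A,\qquad (A\cup A')^c . \]
Fix $A\setminus A'$. The orientation of the lines leaving $A'$ then does not depend on $A\cap A'$. The sum over $A\cap A'$ is therefore a multiple of the left side of~\eqref{cutting} for $\Gamma_{A'}$, which vanishes by induction. Lemma~\ref{unique}(a) completes the proof.
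\end{proof}

\paragraph{Finite parts.}
Near $s=0$ the poles lie on hyperplanes $\sum_{e\in I}s_e=0$. For an ordering of the edges, take a small torus $|s_e|=r_e$ in which each radius exceeds the sum of the preceding ones. It avoids the poles. The admissible radii form a convex set, so the integral $\oint t\prod_e ds_e/(2\pi is_e)$ depends only on the ordering. Speer's \textbf{finite part} $\FP t$ is the average of these integrals over all orderings.

This operation is invariant under relabelling, commutes with $t\mapsto\bar t$, and preserves the wavefront conditions in Proposition~\ref{graphs}(i). A variable that does not occur in the denominator may be set to zero. Finally,
\begin{equation}\label{FP}
\FP(tt')=(\FP t)(\FP t')
\end{equation}
when $t$ and $t'$ depend on disjoint sets of exponents, because a random ordering induces independent random orderings on disjoint subsets.

\section{Wick powers and time-ordered products}\label{wick}

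\begin{defn}\label{axioms}
A \textbf{renormalization prescription} assigns to every background symmetric $p$-linear maps $T_p$ from local functionals to $\cW(\bM)$, with $T_0=1$. The values of $T_1$ are the \textbf{Wick polynomials}. We write $T(F_A)=T_{|A|}((F_a)_{a\in A})$ and require the following.
\begin{enumerate}
\item \textbf{Low powers.} $T_1(F)=F$ if $F$ has degree at most one.
\item \textbf{Local covariance.} The $T_p$ commute with morphisms.
\item \textbf{Causal factorization.} $T_p(F_1,\dots,F_p)=T(F_A)\star T(F_{A^c})$ if $\supp F_a$ is disjoint from $J^-(\supp F_b)$ for all $a\in A$, $b\in A^c$.
\item \textbf{Unitarity.} For real $F_i$ and $p\ge1$, $\sum_A(-1)^{|A|}\,T(F_A)^*\star T(F_{A^c})=0$.
\item \textbf{Commutator expansion.} The derivative $\partial_\psi$ along any $\psi\in\Gamma(E)$ satisfies
\[ \partial_\psi T_p(F_1,\dots,F_p)=\sum_iT_p(F_1,\dots,\partial_\psi F_i,\dots,F_p). \]
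For $\psi=\Delta h$, this determines the commutator with the linear field $\varphi(h)$.
\item \textbf{Scaling.} Replace $g$ by $\mu^{-2}g$ with the other data fixed, which leaves $\cW(\bM)$ unchanged. Then $T_p(F_1,\dots,F_p)$ is a polynomial in $\log\mu$, of degree bounded in terms of $p$ and the degrees of the $F_i$.
\item \textbf{Smoothness and spectrum condition.} Consider a family, presented by one of its Hadamard kernels. For any $\varphi\in\Gamma(E)$ and polynomial densities $\ff_i$, the distribution
\[ (h_1,\dots,h_p)\mapsto T_p\Big(\int h_1\ff_1,\dots,\int h_p\ff_p\Big)(\varphi) \]
is microcausal on $\Lambda\times M^p$. Over the thin diagonal its wavefront set lies in $\{\kappa=0,\ \sum k_i=0\}$. In particular it is smooth when $p=1$.
\end{enumerate}
\end{defn}

\begin{rem}
These are the requirements of~\cite{HW2}, without analyticity and with the spectrum condition stated in a form that does not refer to null geodesics. Since $T_p$ is defined on functionals, the Leibniz rule of~\cite{HW5} is included. A physical scaling in the sense of~\cite{KMM} that preserves the action is the transformation in requirement~6 followed by a constant rescaling of the field components. Requirements 2 and 6 then give almost homogeneity.
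\end{rem}

\begin{thm}\label{main}
On the backgrounds of Definition~\ref{bkg} there is a renormalization prescription. It is given by formula~\eqref{T} below and depends on no auxiliary choice.
\end{thm}

\begin{proof}
The proof has six steps.

\paragraph{1. The regulator.}
On Minkowski space, the boundary value $(-(z^0-i0)^2+|\vec z|^2)^s$ is entire in $s$. It is homogeneous of degree $2s$ and invariant under the orthochronous Lorentz group, and its wavefront set lies in the future cone. Its pullback by $z=\exp_y^{-1}x$ is a positive frequency kernel $\sigma_+^s(x,y)$ near the diagonal. The map $\e^{-1}\exp^{-1}_{x+\e z'}(x+\e z)$ is smooth and submersive across $\e=0$. Hence $\sigma_+^s$ has a positive frequency expansion of degree $2s$ and order $0$.

A \emph{regulator} is a scalar line $\Theta(s)$ that equals $\sigma_+^s$ near the diagonal and satisfies $\Theta(0)=1$ and $\overline{\Theta(\bar s)}=\Theta(s)^T$. An example is $\chi\sigma_+^s+1-\chi$, for a real symmetric cutoff $\chi$ equal to $1$ near the diagonal. Since $C$ is convex and contains the future cone, Proposition~\ref{hadamard} shows that $W\Theta(s)$ is a line for every Hadamard kernel $W$. So is $f\Theta(s)$ for every smooth symmetric $f$.

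\paragraph{2. Normalized kernels.}
Let $t_W(s)$ be the amplitude of the graph consisting of the single line $W\Theta(s)$. Near the diagonal use the coordinates
\[ (x,z)\mapsto\big(\exp_x(z/2),\exp_x(-z/2)\big),\qquad z\in T_xM, \]
and transport both indices to $x$ with $\nabla$. The poles of $t_W$ have order at most two. By Proposition~\ref{graphs}(i), their coefficients are derivatives of $\delta(z)$ multiplied by smooth functions of $(\lambda,x)$.

For smooth symmetric $f$, Lemma~\ref{unique} gives $t_f=f\cdot(g_x(z,z)+i0)^s$ near the diagonal. The distribution $(g_x(z,z)+i0)^s$ has a simple pole at $s=-n/2-j$ for each integer $j\ge0$. Its residue is $c_j\Box^j\delta$ with $c_j\ne0$~\cite[Ch.~III, \S2]{GS}, where $\Box$ is the wave operator of $g_x$ on $T_xM$.

The pairing $(Y',Y)\mapsto\Box^j(Y'Y)$ on homogeneous polynomials of degree $j$ is nondegenerate. Indeed, after $z^0\to iz^0$ it is a nonzero multiple of the integral of $Y'Y$ over the sphere. So there is a unique homogeneous polynomial $[W]_j$ of degree $j$ on $T_xM$, with values in $E_x\otimes E_x\otimes\mathbb C$, such that
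\begin{equation}\label{residue}
\Res_{s=-n/2-j}\int t_W(s;x,z)\,Y(z)\,dz=c_j\,\Box^j\big([W]_jY\big)
\end{equation}
for all $Y$ homogeneous of degree $j$. Here $dz$ is the volume of $g_x$, and a cutoff equal to $1$ near $z=0$ is understood.

The polynomial $[W]_j$ is smooth in $(\lambda,x)$ and depends only on germs at $x$. It is invariant under $z\to-z$ combined with the exchange of indices, because $t_W$ is symmetric. If $f_j$ is the Taylor term of degree $j$ of $f$ in $z$, then
\[ [W+f]_j=[W]_j+f_j . \]

Call a Hadamard kernel $H$ \textbf{normalized} if $\operatorname{Re}[H]_j=0$ for all $j$. By Borel's lemma there is a smooth real symmetric $f$ with $f_j=\operatorname{Re}[W]_j$ for all $j$, and then $W-f$ is normalized. Two normalized kernels differ by a smooth kernel that vanishes to infinite order on the diagonal.

\paragraph{3. Definition of the products.}
Fix a normalized $H$ and a regulator, and let $F_i=\int\ff_i(j^r\varphi)$. Give every edge the line $(j^r\boxtimes j^r)(H\Theta(s_e))$. In the presentation $H$, define
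\begin{equation}\label{T}
T_p(F_1,\dots,F_p)(\varphi)=\sum_\Gamma\frac1{\prod_{a<b}n_{ab}!}\,\Big\langle\FP t_\Gamma,\ \bigotimes_{i=1}^p\ff_i^{(\deg i)}(j^r\varphi)\Big\rangle .
\end{equation}
The graph $\Gamma$ has $n_{ab}$ edges between $a$ and $b$, and $\ff^{(m)}$ denotes the $m$-th fibre derivative. The sum is finite. In particular $T_1(F)=F$ in this presentation.

By Lemma~\ref{identities}(a), the right side is symmetric and independent of $r$. By the Leibniz rule, it vanishes when some $\ff_i$ is the total divergence of a compactly supported polynomial current. Two densities with the same integral for all $\varphi$ differ by such a divergence. For the parts of positive degree this follows by integration by parts, and for the constant part from the connectedness of $M$. So $T_p$ depends only on the functionals.

The kernels of~\eqref{T} are microcausal. To see this, take covectors in $C$ for the external fields. Their sums at the vertices lie in $C$ and form a covector of $\FP t_\Gamma$, which must vanish. Hence each of them vanishes. The same holds for $-C$. Thus~\eqref{T} belongs to $\cW(\bM)$. Requirements 1 and 5 are evident from the formula.

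\paragraph{4. Independence of choices and covariance.}
Let $H'=H+f$ and $\Theta'$ be another choice. Near the diagonal, $H'\Theta'-H\Theta$ equals $f\sigma_+^s$. It is therefore a flat line, and its value at $s=0$ is $f$. Expand each amplitude multilinearly and apply Lemma~\ref{identities}(b) to the flat lines. Summing over the subsets $I$ of edges,
\[ \FP t'_\Gamma=\sum_I\Big(\prod_{e\in I}(j^r\boxtimes j^r)f\Big)\FP t_{\Gamma\setminus I}. \]
Thus $T_p'$ is obtained from $T_p$ by summing over all contractions with $f$ between distinct vertices. Contractions with $f$ within one vertex vanish. Hence $T_p'=\alpha_fT_p$, which is the same element of $\cW(\bM)$.

Along a morphism, normalized kernels pull back to normalized kernels and regulators to regulators. Lemma~\ref{identities}(a) now gives requirement~2.

\paragraph{5. Causality and unitarity.}
Apply $\FP$ to~\eqref{factor} and to~\eqref{cutting}. In every term, the two amplitudes and the connecting lines depend on disjoint sets of exponents. By~\eqref{FP}, the amplitudes are replaced by their finite parts and the connecting lines by the jets of $H$. Summing over $\Gamma$ with the weights in~\eqref{T}, the connecting lines produce exactly the contractions of $\star_H$. This gives requirements 3 and 4.

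\paragraph{6. Scaling and smoothness.}
For the metric $\mu^{-2}g$, the kernel $\mu^{-2s}\Theta(s)$ is a regulator. In~\eqref{residue}, the objects $t_W$, $dz$ and $\Box^j$ are multiplied by $\mu^{-2s}$, $\mu^{-n}$ and $\mu^{2j}$. The powers of $\mu$ cancel at $s=-n/2-j$, and the double pole leaves a term linear in $\log\mu$. So there is a smooth real symmetric kernel $f$ such that $H+f\log\mu$ is normalized for $\mu^{-2}g$, for every $\mu$.

The new amplitudes are $\mu^{-2|s|}$ times polynomials in $\log\mu$ of degree at most $|\Gamma|$. Near $s=0$ their denominator is homogeneous of degree at most $2^p(|\Gamma|+1)$. By homogeneity, the finite part ignores Taylor terms of the numerator of higher degree. It is thus a polynomial in $\log\mu$ of bounded degree. The return to the presentation $H$, by $\alpha_{-f\log\mu}$, is polynomial as well. This is requirement~6.

Finally, the whole construction has been carried out for families, and it commutes with restriction to each $\lambda$. Requirement~7 follows from Proposition~\ref{graphs}(i), since a change of presentation only multiplies the amplitudes by smooth functions.
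\end{proof}

The smoothness axiom of~\cite{KM,KMM} concerns expectation values, with the states transported by the retarded identification of the algebras. A Hadamard kernel $\omega$ that solves the field equation in both variables defines a quasi-free functional, namely evaluation at $\varphi=0$ in the presentation $\omega$. Its retarded transport along a family is the bisolution
\[ \omega_\lambda=\Pi_\lambda\,\omega\,\Pi_\lambda^T,\qquad \Pi_\lambda=1-G_\lambda^+(P_\lambda-P_0). \]

\begin{cor}\label{corsmooth}
Hadamard bisolutions $\omega$ exist. For each of them, the expectation value of any Wick polynomial at the point $x$ in $\omega_\lambda$ is jointly smooth in $(\lambda,x)$.
\end{cor}
\begin{proof}
For any Hadamard kernel $W$, the kernel $P_xW=P_xW^T$ has wavefront set in $\cP\cap-\cP$, so it is smooth. The same holds for $P_yW$. Let $\chi(t)$ increase from $0$ to $1$ in a compact interval preceding $\mathcal K$. The operator
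\[ \Pi=-\Delta[P,\chi]=1-\big(G^+\chi+G^-(1-\chi)\big)P \]
projects onto solutions, so $\Pi W\Pi^T$ is a Hadamard bisolution.

Let $H$ be a normalized kernel of the family, and put $u=\omega_\lambda-H$. Then $P_xu$ and $P_yu$ are smooth. Moreover $u$ is smooth when both points precede $\mathcal K$ in time, since there it is a difference of Hadamard kernels. Apply the identity
\[ u=(1-\chi)u+G^+\big(\chi Pu+[P,\chi]u\big) \]
first in $x$ and then in $y$. It shows that $u$ is smooth on $\Lambda\times M^2$. The expectation value of $T_1(F)$ is $(\alpha_uF)(0)$, whose kernel is a polynomial in the jets of $u$ on the diagonal.
\end{proof}

\begin{rem}
\textbf{(1)} Theorem~\ref{main} gives a unitary, causal and covariant formal $S$-matrix $\sum_pi^pT_p(F,\dots,F)/p!$. This is the input of the algebraic adiabatic limit~\cite{BF,HW3}. Every natural polynomial interaction therefore defines a locally covariant net of interacting observables over formal power series.

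\textbf{(2)} The proof of Theorem~\ref{main} uses the field equation only through the causal support of $\Delta$, its naturality, and Theorem~\ref{split}. No positivity is assumed, and none is asserted for $\omega$.
\end{rem}

\section{Examples and necessity of the spectral condition}\label{examples}

\subsection{Second order systems}\label{second}

Let $P$ come from a Lagrangian $\frac12\mathsf K^{ab}(\nabla_a\varphi,\nabla_b\varphi)$ plus arbitrary quadratic terms with fewer derivatives, where $\mathsf K^{ab}(u,v)=\mathsf K^{ba}(v,u)$. For a future timelike vector field $X$ and $\xi\in T^*M\otimes E$, the canonical energy current is
\[ J^a(\xi)=-\mathsf K^{ab}(X^c\xi_c,\xi_b)+\tfrac12X^a\mathsf K^{bc}(\xi_b,\xi_c). \]
Assume the \emph{dominant energy condition} for this one $X$: $\tau_aJ^a(\xi)>0$ for $\xi\neq0$ and future timelike $\tau$. In a family, $X$ should be smooth in $\lambda$.

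Write $J^a(\xi)=\frac12A^a(\xi,\xi)$ with $A^a$ symmetric. Then
\[ A^a(\nabla_a\xi,\xi')=-\mathsf K^{ab}(X^c\xi'_c,\nabla_a\xi_b)+\mathsf K^{bc}\big(X^a(\nabla_a\xi_b-\nabla_b\xi_a),\xi'_c\big). \]
For $\xi=\nabla\varphi$, the right side is $\langle X^c\xi'_c,P\varphi\rangle$ plus terms of order zero in $(\varphi,\xi)$. Together with $X^a\nabla_a\varphi=X^a\xi_a$, this gives (H) with $D\varphi=(\varphi,\nabla\varphi)$.

If $k(X)=0$, then $\tau_aJ^a(k\otimes v)=\frac12\tau(X)\mathsf K^{ab}(v,v)k_ak_b$, so $k$ is not characteristic. Hence (S) holds with $R=1$. For $C$ we take the convex cone generated by the future causal covectors and the characteristic covectors with $k(X)>0$. The admissible $X$ form a convex set, so $C$ is determined by $g$ and $P$.

This class contains any number of scalar fields governed by different metrics $g_i$, provided that their cones lie within that of $g$ and share a timelike vector. If the cones lie strictly within that of $g$, the condition is open. It then allows every small mixing of the fields in the kinetic term, whatever crossings it creates.

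\subsection{Vector Klein-Gordon and Proca fields}

The reduction just given does not use self-adjointness. With $\mathsf K^{ab}=g^{ab}h$ for an auxiliary positive fibre metric $h$, it applies to every normally hyperbolic operator. So (H) and (S) hold whenever some $RP$ is normally hyperbolic, with $C$ the future cone.

This covers the vector Klein-Gordon field of~\cite{KMM}, with arbitrary mass function and symmetric tensor coupling to the curvature. It also covers the Proca operator $P=\delta d+m^2$ for any function $m^2>0$, with $R=1+d\,m^{-2}\delta$. Theorem~\ref{main} and Corollary~\ref{corsmooth} thus provide Wick powers with the required smooth dependence for these fields, together with their time-ordered products.

\subsection{Birefringent media}

Let $\chi$ be a symmetric endomorphism of $2$-forms, and consider the gauge-fixed operator $P=\delta\chi d+d\delta$ on $1$-forms. Assume the dominant energy condition for
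\[ J^a(F)=-(\chi F)^{ab}X^cF_{cb}+\tfrac14X^a(\chi F)^{bc}F_{bc}. \]
With $j=PA$, $F=dA$ and $\psi=\delta A$, we have
\[ \delta d\psi=\delta j,\qquad \delta\chi F=j-d\psi,\quad dF=0,\qquad(\delta d+d\delta)A=\delta F+d\psi . \]
The first and last are wave equations. Polarizing $J$ as in Section~\ref{second} turns the middle pair into a symmetric hyperbolic system for $F$. Differentiating once, we obtain (H) for the variables $(A,\nabla A,F,\nabla F,\psi,\nabla\psi,\nabla^2\psi)$, in which all coupling terms have order zero.

For (S), let $k\ne0$ satisfy $k(X)=0$, so that $k$ is spacelike, and let $a$ be in the kernel of the symbol at $k$. Contracting with $k$ gives $g(k,a)=0$. Then $F=k\wedge a$ satisfies $k_a(\chi F)^{ab}=0$, which implies $J(F)=0$. So $F=0$ and $a=0$. We define $C$ as in Section~\ref{second}. No assumption is needed on the optic axes of the medium.

\subsection{Necessity of the spectral condition}

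Consider a translation invariant quasi-free state on Minkowski space. By the Bochner-Schwartz theorem, its two-point function is $\int e^{-ik\cdot(x-y)}\mu(dk)$ for a tempered measure $\mu$ with values in positive matrices. For a real covector $v$ in the fibre and an integer $N\geq0$, the scalar field $\psi=(1-\sum_a\partial_a^2)^N\langle v,\varphi\rangle$ has the spectral measure $\mu_\psi=(1+|k|^2)^{2N}\langle v,\mu v\rangle$. Its normal ordered powers have the variances
\begin{equation}\label{variance}
\big\|{:}\psi^r{:}(f)\,\Omega\big\|^2=r!\int|\hat f(k_1+\dots+k_r)|^2\prod_{l=1}^r\mu_\psi(dk_l)\ \in[0,\infty].
\end{equation}

\begin{thm}\label{necessity}
Let $n\ge3$. Let $P$ be a real formally self-adjoint Green hyperbolic operator on Minkowski space, with constant coefficients and homogeneous of order $m\ge1$. Suppose that the field has a translation invariant quasi-free state in which all the variances~\eqref{variance} are finite. Then $P$ satisfies (S) with $R=1$ and a constant $X$.
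\end{thm}

\begin{proof}
Write $i\Delta=\int e^{-ik\cdot(x-y)}\nu(dk)$. Then $\nu(B)=\mu(B)-\mu(-B)^T$ is a tempered Hermitian measure with $\nu\le\mu$. By homogeneity, $\nu(aB)=a^{n-m}\nu(B)$ for $a>0$. Let $\nu_+$ be the trace of the positive part of $\nu$. Then $\nu_+\le\tr\mu$, and the total variation satisfies $|\nu|(B)\le\nu_+(B)+\nu_+(-B)$. Below, $B(k,\delta)$ is a closed ball.

\paragraph{1. Every characteristic covector carries weight.}
Let $u=e^{-ik\cdot x}w$ be a plane wave solution with $|w|=1$, and fix a test function $h_0$ of integral $1$. With $\chi$ as in Corollary~\ref{corsmooth}, we have $u=-\Delta[P,\chi]u$. Hence, for a fixed cutoff $\theta$, the section $f=\theta[P,\chi]u$ satisfies $\Delta f=-u$ on $\supp h_0$. Putting $h=h_0u$, we get $|\int\bar h\,\Delta f|=1$.

For $|k|\ge1$ and every $b$, we have $|\hat h(k')||\hat f(k')|\le c_b|k|^m(1+|k'-k|)^{-b}$. As $\nu$ is tempered, it follows that $|\nu|(B(k,|k|^{1/2}))\ge c|k|^{-m}$ for large $|k|$. By homogeneity, $|\nu|(B(k,\delta))\ge c\delta^{2n}$ for all unit characteristic $k$ and all small $\delta$.

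Let $\Sigma_\delta$ be the compact set of unit characteristic $k$ with $\nu_+(B(k,\delta))\ge c\delta^{2n}/2$. Then $\Sigma_\delta\cup-\Sigma_\delta$ contains every unit characteristic covector.

\paragraph{2. These covectors lie in a half-space.}
Suppose that $0$ lies in the convex hull of $\Sigma_\delta$ for arbitrarily small $\delta$. By Carath\'eodory's theorem, $\sum b_lk_l=0$ for at most $n+1$ elements $k_l\in\Sigma_\delta$, with $0<b_l\le b_1=1$. Discard the terms with $b_l<\delta$, and let $r$ terms remain.

The balls $B_l=\delta^{-1}b_lB(k_l,\delta)$ have radius at most $1$. Any sum of one point from each has norm at most $2n+2$. Moreover $\tr\mu(B_l)\ge c'\delta^a$ with $a=2n+|n-m|$, and $|k|\ge1/(2\delta)$ on $B_1$.

Let $e$ be the rank of $E$. Fix $(n+1)e$ real covectors $v$, any $e$ of which form a basis. For a positive matrix $S$, all but at most $e-1$ of them satisfy $\langle v,Sv\rangle\ge c''\tr S$. So one of them does so for all the matrices $\mu(B_l)$ at once.

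Fix $f$ with $|\hat f|\ge1$ on $B(0,2n+2)$, and $N$ with $4N>(n+1)a$. Then~\eqref{variance} is at least a constant times $\delta^{(n+1)a-4N}$, which is unbounded as $\delta\to0$. Only finitely many pairs $(r,v)$ occur, so this contradicts the hypothesis. Hence some vector $X$ is positive on some $\Sigma_\delta$, and $k(X)\neq0$ for every characteristic $k$.

\paragraph{3. The vector $X$ is timelike.}
Let $\mathsf p$ be the symbol of $P$. The Laplace transforms of the Green kernels show that $\mathsf p(k+i\tau)$ is invertible for real $k$ and timelike $\tau$. So $\zeta\mapsto\det\mathsf p(k+\zeta\tau)$ is a nonconstant polynomial with only real zeros. Every plane through a timelike covector thus contains a characteristic covector.

Since $n\ge3$, the annihilator of $X$ contains no timelike covector, so $X$ is causal. The same holds for all nearby vectors, so $X$ is timelike. Changing its sign if necessary, we obtain (S) with $C$ as in Section~\ref{second}.
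\end{proof}

For constant metrics $g_1,\dots,g_r$ in dimension $n\ge3$, condition (S) for the corresponding wave operators says exactly that their cones share a timelike vector. If they do, the fields can be given arbitrary polynomial interactions. If they do not, some Wick power has infinite variance in each translation invariant quasi-free state.

\section{Conclusions}

Locally covariant perturbative renormalization does not require the free field to follow a Lorentzian light cone. Symmetrizable hyperbolicity and the spectral condition suffice, with no restriction on multiplicities, and the spectral condition is forced by the finiteness of fluctuations for frozen coefficients. Two features replace the explicit geometry of the Hadamard series. The rescaled equations form a smooth family down to zero scale, which yields the short-distance expansion. Complex powers of the geodesic distance then fix both the subtraction term and the extensions, so no anomaly of local covariance arises.

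Several questions are not settled here. We have not imposed the Ward identities that express the interacting field equation, gauge invariance or perturbative agreement~\cite{HW5}. Nor have we classified the other prescriptions that satisfy Definition~\ref{axioms}. The massless limit of the Proca field lies outside our backgrounds. We expect the construction to extend to fermions by the usual sign rule, and to the regularly hyperbolic systems of~\cite{Chr} that lack a pointwise positive energy. Finally, Theorem~\ref{necessity} should have a version for variable coefficients and arbitrary states.

\appendix
\section{A microlocal Holmgren theorem}

The following is a form of Ivrii's theorem~\cite{Ivr}. We include the proof for completeness. For a matrix symbol $\ell(y,\eta)$ and a scalar function $\phi$, put $\{\ell,\phi\}=\partial_\eta\ell\cdot\partial_y\phi-\partial_y\ell\cdot\partial_\eta\phi$.

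\begin{lem}\label{holmgren}
Let $L=A^a\partial_a+B$ act on a trivial bundle, with $\ell=A^a\eta_a$ real symmetric. Let $\phi$ be real, smooth and homogeneous of degree $0$, with $\{\ell,\phi\}$ positive definite at $\zeta$. If $\zeta\notin\WF(Lu)$, and $\phi\ge\phi(\zeta)$ on $\WF(u)$ near $\zeta$, then $\zeta\notin\WF(u)$.
\end{lem}
\begin{proof}
Let $\psi$ be the sum of $\phi-\phi(\zeta)$ and the squared distance from $\zeta$ in the cosphere bundle. Choose a conic neighbourhood $O$ of $\zeta$ and $\delta_0>0$ with three properties: $\{\ell,\psi\}\ge c>0$ on $O$; $O$ is disjoint from $\WF(Lu)$; and $\psi\ge0$ on $\WF(u)\cap O$, with $\WF(u)\cap O\cap\{\psi\le\delta_0\}$ having compact base. Let $\theta$ be a conic cutoff supported in $O$ and equal to $1$ near the last set.

Suppose that $u$ is microlocally in $H^{m-1/2}$ on $O\cap\{\psi<\delta'\}$, and let $\delta<\delta'\le\delta_0$. Put $f(r)=e^{-\gamma/r}$ for $r>0$ and $f(r)=0$ otherwise. For $0<\epsilon\le1$, let $A_\epsilon$ have the scalar symbol
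\[ a=\theta\,f(\delta-\psi)\,|\eta|^m(1+\epsilon|\eta|)^{-1}\qquad(|\eta|\ge1). \]
The number $2\operatorname{Re}\langle Lu,A_\epsilon^*A_\epsilon u\rangle$ is bounded uniformly in $\epsilon$, since $Lu$ is smooth on $O$. It is the quadratic form on $u$ of an operator of order $2m$, with principal symbol $\pm\{\ell,a^2\}+O(a^2)$. The constant in $O(a^2)$ is independent of $\epsilon$ and $\gamma$.

Near $\WF(u)$ we have $\theta=1$ on the support of $f(\delta-\psi)$, and $f'\ge\gamma(2\delta_0)^{-2}f$. So for large $\gamma$ the principal symbol, with the appropriate sign, is at least $a^2$ there. The sharp G\aa rding inequality for systems~\cite[Thm.~18.6.14]{Hor} now bounds $\|A_\epsilon u\|^2$ uniformly in $\epsilon$. The error terms are controlled by the assumed $H^{m-1/2}$ regularity, or are supported away from $\WF(u)$. Hence $u\in H^m$ on $O\cap\{\psi<\delta\}$.

Iterating along a sequence of values of $\delta$ that decreases to $\delta_0/2$ proves the claim.
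\end{proof}

\section{A scaling integral}

\begin{lem}\label{integral}
Let $\gamma$ be smooth on $[0,1]^2$ and in further parameters. Then
\[ I[\gamma](\e)=\int_\e^1\gamma(a,\e/a)\,\frac{da}a=A(\e)+B(\e)\log\e , \]
with $A$ and $B$ smooth on $[0,1]$ and in the parameters.
\end{lem}
\begin{proof}
Write $\gamma(a,b)=\gamma(0,0)+a\gamma_1(a)+b\gamma_2(b)+ab\,\gamma_3(a,b)$ with smooth $\gamma_i$. Then
\[ I[\gamma]=-\gamma(0,0)\log\e+\int_\e^1(\gamma_1+\gamma_2)+\e\,I[\gamma_3]. \]
Iterating gives $I[\gamma]=A_m+B_m\log\e+\e^mI[\gamma^{(m)}]$. Here $A_m$ and $\gamma^{(m)}$ are smooth, and the $B_m$ are the truncations of one formal power series. We have $I[\gamma]=O(1+|\log\e|)$ and $\e\partial_\e I[\gamma]=-\gamma(\e,1)+I[b\partial_b\gamma]$. So the last term is of class $C^{m-1}$ up to $\e=0$. By Borel's lemma, choose a smooth $B$ with the given Taylor series. Then $I[\gamma]-B\log\e$ is of class $C^{m-1}$ for every $m$.
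\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bar} C.~B\"ar, Green-hyperbolic operators on globally hyperbolic spacetimes, Commun. Math. Phys. 333 (2015) 1585.
\bibitem{BNM} J.~J.~Benavides Navarro, E.~Minguzzi, Global hyperbolicity is stable in the interval topology, J. Math. Phys. 52 (2011) 112504.
\bibitem{Bor} R.~E.~Borcherds, Renormalization and quantum field theory, arXiv:1008.0129.
\bibitem{BF} R.~Brunetti, K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, Commun. Math. Phys. 208 (2000) 623.
\bibitem{BFV} R.~Brunetti, K.~Fredenhagen, R.~Verch, The generally covariant locality principle, Commun. Math. Phys. 237 (2003) 31.
\bibitem{Chr} D.~Christodoulou, \emph{The Action Principle and Partial Differential Equations}, Princeton University Press, 2000.
\bibitem{Dang} N.~V.~Dang, Complex powers of analytic functions and meromorphic renormalization in QFT, arXiv:1503.00995.
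\bibitem{Dru} I.~T.~Drummond, Quantum field theory in a multi-metric background, arXiv:1303.3126.
\bibitem{DFKR} M.~D\"utsch, K.~Fredenhagen, K.~J.~Keller, K.~Rejzner, Dimensional regularization in position space, and a forest formula for Epstein-Glaser renormalization, arXiv:1311.5424.
\bibitem{EG} H.~Epstein, V.~Glaser, The role of locality in perturbation theory, Ann. Inst. H. Poincar\'e A 19 (1973) 211.
\bibitem{vEY} E.~van Erp, R.~Yuncken, A groupoid approach to pseudodifferential calculi, J. Reine Angew. Math. 756 (2019) 151.
\bibitem{Few} C.~J.~Fewster, Hadamard states for decomposable Green-hyperbolic operators, arXiv:2503.12537.
\bibitem{FPS} C.~J.~Fewster, C.~Pfeifer, D.~Siemssen, Quantum energy inequalities in premetric electrodynamics, Phys. Rev. D 97 (2018) 025019.
\bibitem{GS} I.~M.~Gelfand, G.~E.~Shilov, \emph{Generalized Functions}, Vol.~1, Academic Press, 1964.
\bibitem{GHP} A.~G\'er\'e, T.-P.~Hack, N.~Pinamonti, An analytic regularisation scheme on curved spacetimes with applications to cosmological spacetimes, arXiv:1505.00286.
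\bibitem{Hol} S.~Hollands, Renormalized quantum Yang-Mills fields in curved spacetime, Rev. Math. Phys. 20 (2008) 1033.
\bibitem{HW1} S.~Hollands, R.~M.~Wald, Local Wick polynomials and time ordered products of quantum fields in curved spacetime, Commun. Math. Phys. 223 (2001) 289.
\bibitem{HW2} S.~Hollands, R.~M.~Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, Commun. Math. Phys. 231 (2002) 309.
\bibitem{HW3} S.~Hollands, R.~M.~Wald, On the renormalization group in curved spacetime, Commun. Math. Phys. 237 (2003) 123.
\bibitem{HW5} S.~Hollands, R.~M.~Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, Rev. Math. Phys. 17 (2005) 227.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, Vols.~I and III, Springer, 1983 and 1985.
\bibitem{Ivr} V.~Ya.~Ivrii, Wave fronts of solutions of symmetric pseudodifferential systems, Siberian Math. J. 20 (1979).
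\bibitem{Kha} I.~Khavkine, Characteristics, conal geometry and causality in locally covariant field theory, arXiv:1211.1914.
\bibitem{KMM} I.~Khavkine, A.~Melati, V.~Moretti, On Wick polynomials of boson fields in locally covariant algebraic QFT, arXiv:1710.01937.
\bibitem{KM} I.~Khavkine, V.~Moretti, Analytic dependence is an unnecessary requirement in renormalization of locally covariant QFT, Commun. Math. Phys. 344 (2016) 581.
\bibitem{KL} V.~A.~Kosteleck\'y, R.~Lehnert, Stability, causality, and Lorentz and CPT violation, Phys. Rev. D 63 (2001) 065008.
\bibitem{Speer} E.~R.~Speer, Analytic renormalization, J. Math. Phys. 9 (1968) 1404.
\bibitem{Str} A.~Strohmaier, Microlocal properties of Cauchy evolution under metric variations, arXiv:2611.12488.
\bibitem{Zahn} J.~Zahn, The renormalized locally covariant Dirac field, arXiv:1210.4031.
\end{thebibliography}

\end{document}
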